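\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{An elementary approach to weak crossed-product orders\\ over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite Galois extension $K/F$ with group $G$, a valuation ring $V$ of $F$ of any rank, its integral closure $S$ in $K$, and a normalized two-cocycle $f$ on $G$ with values in $S\setminus\{0\}$. Kauta proved that, for $K/F$ tamely ramified and defectless, the order $A_f=\bigoplus_{\sigma\in G}Sx_\sigma$ is semihereditary exactly when no value of $f$ lies in the square of a maximal ideal of $S$. We give a short proof of this theorem, with all of its equivalent conditions, that needs neither the structure theory of orders nor a reduction to discrete valuation rings. The condition on $f$ turns out to be necessary for every extension $K/F$. We also recover the criterion for $A_f$ to be a Dubrovin valuation ring.
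\end{abstract}

\section{Introduction}

This note concerns the weak crossed-product orders introduced by Haile \cite{H}. Its purpose is to give an elementary proof of Kauta's characterization \cite[Theorem 3.4]{K} of the semihereditary ones, which extends results of \cite{H,K5,K6,CW}. The idea is to treat graded ideals first, where the question is one of divisibility in a valuation ring, and to reach all other ideals by averaging.

For a ring $R$ we write $J(R)$ for the Jacobson radical, $U(R)$ for the unit group, and $\overline R$ for $R/J(R)$. We call $R$ \emph{primary} when $\overline R$ is simple, and \emph{semihereditary} when its finitely generated left ideals and right ideals are projective. Let $V$ be a valuation ring of a field $F$. A \emph{$V$-order} in a central simple $F$-algebra $Q$ is a subring that contains $V$, is integral over $V$, and spans $Q$ over $F$. A $V$-order $R$ is \emph{extremal} if the only $V$-order $B\supseteq R$ with $J(B)\supseteq J(R)$ is $R$. It is a \emph{(Dubrovin) valuation ring} of $Q$ if it is both semihereditary and primary. For $I\subseteq Q$ we put $O_l(I)=\{z\in Q\mid zI\subseteq I\}$.

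Throughout, $K/F$ is a Galois extension with group $G$ of finite order $n$, the ring $S$ is the integral closure of $V$ in $K$, and $f:G\times G\to S\setminus\{0\}$ is a normalized two-cocycle. We assume $V\neq F$, since otherwise all our assertions about semihereditary orders are trivial. The object of study is the $V$-order
\[
A=A_f=\bigoplus_{\sigma\in G}Sx_\sigma\quad\text{in}\quad
\Sigma=\Sigma_f=\bigoplus_{\sigma\in G}Kx_\sigma ,
\]
where $x_\sigma a=\sigma(a)x_\sigma$ for $a\in K$, and $x_\sigma x_\tau=f(\sigma,\tau)x_{\sigma\tau}$. Both rings are graded by $G$. We write $z=\sum z_\sigma x_\sigma$ for $z\in\Sigma$, and set
\[
\varepsilon(z)=z_1,\qquad c_\sigma=f(\sigma,\sigma^{-1}),\qquad
H=\{\sigma\in G\mid c_\sigma\in U(S)\}.
\]
The letters $M$ and $N$ denote maximal ideals of $S$. We say that $f$ is \emph{square-free} if $c_\sigma\notin M^2$ for all $\sigma$ and all $M$. The graph $\Gr(f^M)$ of \cite{K} is the partially ordered set obtained from the preorder on $G/H$ in which $\sigma H\le_M\tau H$ means $f(\sigma,\sigma^{-1}\tau)\notin M$.

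The decomposition and inertia groups of $M$ are
\[
G^Z=\{\sigma\mid\sigma M=M\},\qquad
G^T=\{\sigma\mid\sigma(s)-s\in M\text{ for all }s\in S\}.
\]
Apart from textbook ring theory, we use only the following standard facts about commutative valuation rings (see \cite{E}; the last is recorded in this form in \cite[Lemma 1]{K3}).
\begin{itemize}
\item[(V1)] $S$ is a B\'ezout domain. It has finitely many maximal ideals, $G$ permutes them transitively, and the $S_M$ are the extensions of $V$ to $K$. The $\overline V$-algebra $S/J(V)S$ is finite-dimensional.
\item[(V2)] $J(S)=\bigcap_M MS_M$ and $M^2S_M\cap S=M^2$. If $a\in K\setminus MS_M$, then $a^{-1}\in S_M$, so $aS$ meets $S\setminus M$.
\item[(V3)] If $J(V)$ is principal, so is every ideal of $S$ containing $J(V)$. If it is not, then $M^2=M$ for all $M$.
\item[(V4)] $K/F$ is tamely ramified and defectless if and only if $|G^T|\ne0$ in $\overline V$.
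\end{itemize}

Section~\ref{sec:general} makes no assumption on ramification. There we show that a semihereditary $A$ has a square-free cocycle, and that a square-free cocycle makes every finitely generated graded right ideal projective. One consequence is that the graphs $\Gr(f^M)$ of a semihereditary order are always chains, which settles a question in \cite[Remark 2.11]{K}. (Numbered references to \cite{K} are to its arXiv version.)

Section~\ref{sec:tame} contains the main result, Theorem~\ref{thm:main}. The proof in \cite{K} first treats the case where $S$ is local, following Wilson \cite{CW}. It then passes to the minimal overring $W$ of $V$, analyzes the center of $\overline{WA}$, and applies the theory of hereditary orders over the discrete valuation ring $V/J(W)$. It returns to $A$ by a lifting argument from \cite{M} and a flatness criterion from \cite{MMUZ}, and it relies along the way on the theory of extremal orders in \cite{K1,K2}. The earlier proof for unramified extensions \cite{K6} also goes through $W$. We need none of these steps. A single argument proves the semihereditary criterion whatever the rank of $V$, whether or not $V$ decomposes in $K$, and whether or not $J(V)$ is principal. It therefore yields \cite[Theorem 2.6(5)]{K} as well.

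Section~\ref{sec:dubrovin}, which is not needed for the main result, derives the criterion of \cite[Theorem 4.4]{K} for $A$ to be a valuation ring, without Henselization. That theorem ends with a supplementary equivalence involving the inertia group. We prove one direction of it and give a counterexample to the other.

\section{Preliminaries and generalities}\label{sec:general}

Associativity of $A$ gives the identities
\begin{equation}\label{eq:cocycle}
\sigma\bigl(f(\sigma^{-1},\sigma\tau)\bigr)f(\sigma,\tau)=c_\sigma,
\qquad
f(\sigma,\sigma^{-1}\tau)f(\tau,\tau^{-1}\sigma)=\sigma(c_{\sigma^{-1}\tau}).
\end{equation}
Taking $\tau=1$ in the first gives $\sigma(c_{\sigma^{-1}})=c_\sigma$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $f$ is square-free if and only if $f(\sigma,\tau)\notin M^2$ for all $\sigma$, $\tau$ and $M$.
\item The opposite ring of $A$ is $A_{f'}$ for a cocycle $f'$ with $f'(\sigma,\sigma^{-1})=c_\sigma$ for all $\sigma$.
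\item $J(S)A$ is an ideal contained in $J(A)$, and $A/J(S)A$ is finite-dimensional over $\overline V$. In particular, $\overline A$ is semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $f(\sigma,\tau)$ divides $c_\sigma$, by \eqref{eq:cocycle}. For (2), use the basis $x'_\sigma=x_{\sigma^{-1}}$ of the opposite ring. For (3), note that $J(S)A=AJ(S)$, as $J(S)$ is $G$-stable. A simple right $A$-module $X$ is finitely generated over $S$, so the submodule $XJ(S)$ is proper by Nakayama's lemma, and hence zero. The rest follows from (V1).
\end{proof}

By part (2), it is enough to work with right ideals. The next two propositions are modeled on the familiar proof that a commutative domain is Pr\"ufer if and only if it is locally a valuation ring.

\begin{proposition}\label{prop:necessary}
Each of the following conditions implies that $f$ is square-free:
\begin{enumerate}
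\item $A$ is semihereditary;
\item $J(V)$ is principal and $J(A)$ is a projective right $A$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $c_\sigma\in M^2$. Since $S$ is B\'ezout, $c_\sigma\in bM$ for some $b\in M$. When $J(V)$ is principal, we take for $b$ a generator of $M$. We claim that $I=bA+x_\sigma A$ is not projective.

If it were, the sum map $bA\oplus x_\sigma A\to I$ would have a section $(\phi,\psi)$. Put $q=\phi(b)b^{-1}\in\Sigma$. Every $z\in I$ has a nonzero $V$-multiple in $bA$, so $\phi(z)=qz$ and $\psi(z)=(1-q)z$. Thus
\[
qx_\sigma\in bA,\qquad (1-q)b\in x_\sigma A .
\]
The coefficient of $x_\sigma$ in the first relation gives $q_1\in bS\subseteq M$. The constant term in the second gives $(1-q_1)b\in c_\sigma S\subseteq bM$, so $1-q_1\in M$. This is absurd, and the claim follows. In particular, (1) fails.

Now suppose (2) holds. Every simple right $A$-module is a direct summand of $\overline A$, so it has projective dimension at most one. The same is then true of every module of finite length. As $I\supseteq MA\supseteq J(S)A$, the module $A/I$ has finite length. Hence $I$ is projective, contrary to the claim.
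\end{proof}

\begin{proposition}\label{prop:graded}
If $f$ is square-free, then:
\begin{enumerate}
\item each $\Gr(f^M)$ is a chain;
\item every finitely generated graded right ideal of $A$ is projective.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\sigma(c_\gamma)\notin M^2$ for all $\sigma$ and $\gamma$, because $c_\gamma\notin(\sigma^{-1}M)^2$. So the two factors in the second identity of \eqref{eq:cocycle} cannot both lie in $M$. This is (1).

For (2), fix $M$. Given nonzero homogeneous $y,y'\in A$, write $y\preceq y'$ if $sy'\in yA$ for some $s\in S\setminus M$. This relation is transitive, since $Sy=yS$. It is also total. Indeed, let $y$ and $y'$ have degrees $\sigma$ and $\sigma\gamma$. Then
\[
yx_\gamma=\alpha y',\qquad y'x_{\gamma^{-1}}=\beta y
\]
for some $\alpha,\beta\in K$, and $\alpha\beta y=yc_\gamma$ shows that $\alpha\beta=\sigma(c_\gamma)\notin M^2S_M$. Hence $\alpha\notin MS_M$ or $\beta\notin MS_M$. By (V2), $y\preceq y'$ in the first case and $y'\preceq y$ in the second.

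Now let $I=\sum_{i=1}^m y_iA$ with the $y_i$ nonzero and homogeneous, and consider the ideals $C_i=\{s\in S\mid sI\subseteq y_iA\}$ of $S$. For each $M$ there is an $i$ with $y_i\preceq y_j$ for all $j$. Multiplying the corresponding elements of $S\setminus M$, we find that $C_i\not\subseteq M$. Therefore $1=\sum s_i$ with $s_i\in C_i$, and $z\mapsto(s_iz)_i$ is a section of the sum map $\bigoplus y_iA\to I$. Each $y_i$ is invertible in $\Sigma$, so $\bigoplus y_iA$ is free.
\end{proof}

Part (1) and its proof are those of \cite[Proposition 2.10]{K}, where the method is attributed to Wilson. Together with Proposition~\ref{prop:necessary}, it gives the following.

\begin{corollary}
If $A$ is semihereditary, then each $\Gr(f^M)$ is a chain, whatever the ramification of $K/F$.
\end{corollary}

\section{The tamely ramified and defectless case}\label{sec:tame}

From now on, $K/F$ is tamely ramified and defectless. In this section the hypothesis enters only through the following standard property of the trace $\Tr=\Tr_{K/F}$.

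\begin{lemma}\label{lem:trace}
If $a\in K$ and $\Tr(aS)\subseteq J(V)$, then $a\in J(S)$. In particular, $\Tr(t)=1$ for some $t\in S$.
\end{lemma}

\begin{proof}
Suppose $a\notin J(S)$. By (V2), $aS$ contains an element $u\in S\setminus M$ for some $M$. Let $\chi_\sigma:S\to S/M$ be the homomorphism $s\mapsto\sigma(s)+M$. The inclusion $\Tr(uS)\subseteq M$ says that $\sum_\sigma\chi_\sigma(u)\chi_\sigma=0$. Now $\chi_\sigma=\chi_1$ exactly when $\sigma\in G^T$, and distinct homomorphisms into a field are linearly independent. Hence $|G^T|\chi_1(u)=0$, contradicting (V4). Taking $a=1$ shows that the ideal $\Tr(S)$ of $V$ is not proper.
\end{proof}

\begin{theorem}\label{thm:semihereditary}
The order $A$ is semihereditary if and only if $f$ is square-free. When $J(V)$ is not principal, this happens if and only if $H=G$.
\end{theorem}

\begin{proof}
The last sentence follows from the first by (V3), and necessity is Proposition~\ref{prop:necessary}. Assume that $f$ is square-free, and let $L$ be a finitely generated right ideal. Make $\widetilde L=\bigoplus_{\gamma\in G}L\otimes\gamma$ a graded right $A$-module, with $L\otimes\gamma$ in degree $\gamma$, by the rule
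\[
(l\otimes\gamma)\,sx_\sigma=lsx_\sigma\otimes\gamma\sigma .
\]
It is finitely generated, because $L$ is finitely generated over $S$. We show that $L$ is a direct summand of $\widetilde L$ and that $\widetilde L$ is projective.

Choose $t\in S$ of trace one, and define $\mu:\widetilde L\to L$ and $\iota:L\to\widetilde L$ by
\[
\mu(l\otimes\gamma)=l,\qquad \iota(l)=\sum_{\gamma\in G}l\,\gamma^{-1}(t)\otimes\gamma .
\]
Clearly $\mu$ is $A$-linear. So is $\iota$, because $\gamma^{-1}(t)\,sx_\sigma=sx_\sigma\,(\gamma\sigma)^{-1}(t)$. As $\mu\iota(l)=l\Tr(t)=l$, the module $L$ is a direct summand of $\widetilde L$.

Next, $\widetilde L$ is a graded submodule of $\widetilde A$, which is free on the elements $1\otimes\gamma$. The coordinate $p_\gamma:\widetilde A\to A$ belonging to $1\otimes\gamma$ sends $a\otimes\gamma\sigma$ to $a_\sigma x_\sigma$. Thus it merely relabels degrees, and its restriction to a graded submodule has graded kernel and graded image. Let $X\subseteq\widetilde A$ be a finitely generated graded submodule. Then $p_\gamma(X)$ is projective by Proposition~\ref{prop:graded}, so
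\[
X\cong p_\gamma(X)\oplus(X\cap\ker p_\gamma).
\]
The second summand is again finitely generated and graded. Starting with $X=\widetilde L$ and removing the $n$ coordinates in turn, we express $\widetilde L$ as a direct sum of projective modules.

Hence $L$ is projective. Left ideals are covered by Lemma~\ref{lem:basic}(2).
\end{proof}

The devices in this proof are well known. Averaging with an element of trace one is Maschke's argument; compare \cite{AR,W} for unit-valued cocycles. Its usual form splits $L\otimes_SA\to L$ and needs the $x_\sigma$ to be units of $A$. The module $\widetilde L$ is what lets us dispense with that requirement. It comes from the right adjoint of the functor that forgets the grading \cite{NVV}; see also \cite{CM}. Removing coordinates one at a time is the classical argument for modules over semihereditary rings \cite[Chapter I, \S6]{CE}.

The remaining conditions of the main theorem involve $J(A)$. To handle them we use the right $A$-module
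\[
D=\{z\in\Sigma\mid\varepsilon(zA)\subseteq J(S)\}.
\]
Since $\varepsilon(zsx_{\sigma^{-1}})=z_\sigma\sigma(s)c_\sigma$ for $s\in S$, we have
\begin{equation}\label{eq:D}
D=\bigoplus_\sigma J(S)c_\sigma^{-1}x_\sigma=\bigoplus_\sigma x_\sigma^{-1}J(S).
\end{equation}

\begin{proposition}\label{prop:radical}
\begin{enumerate}
\item $J(B)\subseteq D$ for every $V$-order $B\supseteq A$.
\item $J(A)=A\cap D=\bigoplus_\sigma I_\sigma x_\sigma$, where $I_\sigma=\{s\in S\mid sc_\sigma\in J(S)\}$. Moreover, $J(A)^n\subseteq J(S)A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $w\in J(B)$. Write a monic polynomial over $V$ that vanishes at $w$ as $X^mq(X)+r(X)$, with $q(0)\in U(V)$ and $r\in J(V)[X]$. Then $q(w)\in U(B)$, so $w^m=ub$ for some $u\in J(V)$ and $b\in B$.

Let $w$ and $b$ act by right multiplication on the left $K$-space $\Sigma$. The eigenvalues of $b$ are integral over $V$. Those of $w$ therefore lie in the maximal ideal of any extension of $V$ to an algebraic closure of $K$. In the basis $\{x_\sigma\}$, the diagonal entries of $w$ are the $\sigma(\varepsilon(w))$. Hence $\Tr(\varepsilon(w))\in J(V)$.

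Apply this to $w=zas$, where $z\in J(B)$, $a\in A$ and $s\in S$. We get $\Tr(\varepsilon(za)S)\subseteq J(V)$, so $\varepsilon(za)\in J(S)$ by Lemma~\ref{lem:trace}.

(2) The graded right ideal $P=A\cap D=\bigoplus I_\sigma x_\sigma$ contains $J(A)$ by (1). Take a product of $n$ homogeneous elements of $P$. Two of its $n+1$ initial subproducts have the same degree, so some block of consecutive factors has its product in $P\cap S=J(S)$. Thus $P^n\subseteq J(S)A\subseteq J(A)$, and $P\subseteq J(A)$.
\end{proof}

The formula for $J(A)$ is due to Haile \cite{H}, Wilson \cite{CW} and Kauta \cite[Theorem 3.1]{K}, in increasing generality. Above, the trace takes the place of their minimal-length and localization arguments. The pigeonhole step is a standard one for graded rings; compare \cite{CR}.

\begin{theorem}[Kauta]\label{thm:main}
Let $K/F$ be tamely ramified and defectless, and let $J(V)$ be principal. The following conditions are equivalent:
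\begin{enumerate}
\item $A$ is semihereditary;
\item $A$ is extremal;
\item $O_l(J(A))=A$;
\item $f(\sigma,\sigma^{-1})\notin M^2$ for all $\sigma$ and $M$;
\item $f(\sigma,\tau)\notin M^2$ for all $\sigma$, $\tau$ and $M$;
\item $J(A)$ is projective (as a right module, or equivalently as a left module).
\end{enumerate}
They imply that each $\Gr(f^M)$ is a chain.
\end{theorem}

\begin{proof}
Write $J=J(A)$ and $J(S)=\pi S$. By (V3) each $I_\sigma$ is principal, so $J$ is finitely generated over $S$ on either side. Hence (1) implies (6) on both sides. By Proposition~\ref{prop:necessary} and Lemma~\ref{lem:basic}(2), condition (6) on either side implies (4). Theorem~\ref{thm:semihereditary} gives $(4)\Rightarrow(1)$, Lemma~\ref{lem:basic}(1) gives $(4)\Leftrightarrow(5)$, and Proposition~\ref{prop:graded}(1) gives the last assertion. Three implications remain.

$(4)\Rightarrow(2)$. If $\pi/c_\sigma\notin S_M$, then $c_\sigma\in\pi MS_M\subseteq M^2S_M$, which (4) excludes. So $D\subseteq A$ by \eqref{eq:D}, and $J=D$. Let $B\supseteq A$ be a $V$-order with $J(B)\supseteq J$. Proposition~\ref{prop:radical}(1) forces $J(B)=D$. For $z\in B$ we thus have $zx_\sigma^{-1}\pi\in D$, and taking constant terms gives $z_\sigma\pi\in\pi S$. Hence $z\in A$.

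$(2)\Rightarrow(3)$. The ring $B=O_l(J)\supseteq A$ acts faithfully on the finitely generated right $S$-module $J$. By the Cayley--Hamilton theorem, the resulting endomorphisms are integral over $S$, hence over $V$. So $B$ is a $V$-order. Also, $J$ is a left ideal of $B$ with $1+J\subseteq U(B)$, so $J\subseteq J(B)$. Therefore $B=A$.

$(3)\Rightarrow(4)$. Suppose $c_\sigma\in M^2$. Write $M=bS$ and put $y=\pi b^{-2}x_\sigma$. Since $\pi S_M=bS_M$, and since $b^2$ divides both $c_\sigma$ and $\pi^2$ in $S$, we have
\[
y\notin A,\qquad y\in D,\qquad yJ^n\subseteq yJ(S)A\subseteq A .
\]
Let $k$ be least with $yJ^k\subseteq A$, where $J^0=A$. Then $k\ge1$ and $yJ^k\subseteq A\cap D=J$. Consequently $yJ^{k-1}\subseteq O_l(J)=A$, contradicting the choice of $k$.
\end{proof}

The implication $(2)\Rightarrow(3)$ is the usual idealizer argument (see \cite{K1}). The element $y$ is taken from the proof of \cite[Theorem 2.8]{K}, where $\sigma$ has to be a maximal vertex of $\Gr(f^M)$. The descent on $k$ makes that choice unnecessary.

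\section{Dubrovin crossed-product orders}\label{sec:dubrovin}

We keep the assumption on $K/F$ and fix a maximal ideal $M$. As in \cite{K}, put
\[
A_{f_M}=\bigoplus_{\sigma\in G^Z}S_Mx_\sigma,\qquad
A_{f_{(M)}}=\bigoplus_{\sigma\in G^T}S_Mx_\sigma .
\]
These are crossed-product orders for $K$ over the fixed fields of $G^Z$ and $G^T$, with $S_M$ in the role of $S$. In both cases the inertia group is still $G^T$, so Section~\ref{sec:tame} applies to them by (V4).

\begin{theorem}[Kauta]\label{thm:dubrovin}
The order $A$ is a valuation ring if and only if $A_{f_M}$ is a valuation ring and
\begin{equation}\tag{$*$}
\text{each right coset of $G^Z$ in $G$ contains a $\sigma$ with $c_\sigma\notin M$.}
\end{equation}
\end{theorem}

\begin{proof}
We first show that $A$ is primary if and only if $A_{f_M}$ is primary and $(*)$ holds. Let $e_N$ be the primitive idempotent of $\overline S\subseteq\overline A$ belonging to $N$. The ideal $I_\sigma$ is the intersection of those $N$ that do not contain $c_\sigma$, and $\overline x_\sigma e_N=e_{\sigma N}\overline x_\sigma$. Proposition~\ref{prop:radical} therefore gives
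\[
e_M\overline Ae_N=\bigoplus_{\sigma N=M,\ c_\sigma\notin M}(S/M)\,e_M\overline x_\sigma .
\]
For $N=M$ this ring is $\overline{A_{f_M}}$, by the same proposition applied to $A_{f_M}$. The sets $\{\sigma\mid\sigma N=M\}$ are the right cosets of $G^Z$, so $(*)$ says that $e_M\overline Ae_N\ne0$ for every $N$.

If $\overline A$ is simple, it follows that $(*)$ holds and that $e_M\overline Ae_M$ is simple. Conversely, assume $(*)$. Given $N$, choose $\sigma$ with $\sigma N=M$ and $c_\sigma\notin M$. Then $\overline x_{\sigma^{-1}}e_M\overline x_\sigma=e_Nc_{\sigma^{-1}}$, and $c_{\sigma^{-1}}=\sigma^{-1}(c_\sigma)\notin N$. Thus $\overline Ae_M\overline A$ contains every $e_N$ and equals $\overline A$. So $\overline A$ is simple whenever $e_M\overline Ae_M$ is.

By Theorem~\ref{thm:semihereditary}, it remains to show, assuming $(*)$, that $f$ is square-free as soon as $c_g\notin M^2$ for all $g\in G^Z$. Let $v$ be the valuation of $S_M$ and, using \eqref{eq:cocycle}, put
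\[
d(\sigma,\tau)=v\bigl(\sigma(c_{\sigma^{-1}\tau})\bigr)
=v\bigl(f(\sigma,\sigma^{-1}\tau)\bigr)+v\bigl(f(\tau,\tau^{-1}\sigma)\bigr).
\]
This function is symmetric. It satisfies the triangle inequality, because the cocycle identity shows that $f(\sigma,\sigma^{-1}\rho)$ divides $f(\sigma,\sigma^{-1}\tau)f(\tau,\tau^{-1}\rho)$. By $(*)$, each $\sigma\in G$ has the form $g\rho$ with $g\in G^Z$ and $c_\rho\notin M$, and then $d(g,\sigma)=0$. So for any $\sigma,\tau\in G$ there are $g,h\in G^Z$ with $d(\sigma,\tau)\le d(g,h)$. Since $g(c_{g^{-1}h})\notin M^2$, we get $\sigma(c_{\sigma^{-1}\tau})\notin M^2$. That is, $c_\gamma\notin(\sigma^{-1}M)^2$ for all $\gamma$ and $\sigma$, and $f$ is square-free by (V1).
\end{proof}

The first half of this proof is Haile's argument \cite[Theorems 3.2 and 3.12]{H}, carried out in $\overline A$. Since $M$ was arbitrary, the criterion holds for one maximal ideal if and only if it holds for all of them.

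\begin{corollary}\label{cor:unit}
Let $H=G$. Then $A$ is a valuation ring if and only if $A_{f_M}$ is one. A sufficient condition is that $A_{f_{(M)}}$ be a valuation ring.
\end{corollary}

\begin{proof}
Here $(*)$ is automatic, and all three orders are semihereditary. An element of $\overline{A_{f_M}}=\bigoplus_{\sigma\in G^Z}(S/M)\overline x_\sigma$ that commutes with $S/M$ lies in the subring $\overline{A_{f_{(M)}}}=\bigoplus_{\sigma\in G^T}(S/M)\overline x_\sigma$. If this subring is simple, then the semisimple ring $\overline{A_{f_M}}$ has no central idempotents other than $0$ and $1$, so it is simple too.
\end{proof}

The last clause of \cite[Theorem 4.4]{K} asserts that the sufficient condition in Corollary~\ref{cor:unit} is also necessary. That is not so.

\begin{example}
Let $V=\mathbb Z_3$ and $K=\mathbb Q_3(\sqrt3,\sqrt{-1})$. Let $\sigma$ change the sign of $\sqrt3$ only, and let $\tau$ change the sign of $\sqrt{-1}$ only. The extension is tamely ramified and defectless, $S$ is local with residue field $\mathbb F_9$, and $G^T=\langle\sigma\rangle$. Take
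\[
f(\sigma^i\tau^j,\sigma^k\tau^l)=(-1)^{ik}.
\]
Then $H=G$, the elements $x_\sigma$ and $x_\tau$ commute, and $x_\sigma^2=-1$. The center of $\overline A$ consists of the elements of $\mathbb F_9+\mathbb F_9\overline x_\sigma$ that commute with $\overline x_\tau$. It is thus the field $\mathbb F_3[X]/(X^2+1)$, and $A$ is a valuation ring. However,
\[
\overline{A_{f_{(M)}}}\cong\mathbb F_9[X]/(X^2+1)\cong\mathbb F_9\times\mathbb F_9
\]
is not simple.
\end{example}

This agrees with the classical theory over discrete valuation rings. There, maximality is governed by Williamson's conductor subgroup, which depends on the cocycle on all of $G$; see \cite{W} and \cite{G}.

\begin{thebibliography}{99}

\bibitem{AR} M. Auslander, D. S. Rim, Ramification index and multiplicity, Illinois J. Math. 7 (1963) 566--581.

\bibitem{CE} H. Cartan, S. Eilenberg, Homological Algebra, Princeton University Press, 1956.

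\bibitem{CM} M. Cohen, S. Montgomery, Group-graded rings, smash products, and group actions, Trans. Amer. Math. Soc. 282 (1984) 237--258.

\bibitem{CR} M. Cohen, L. H. Rowen, Group graded rings, Comm. Algebra 11 (1983) 1253--1270.

\bibitem{E} O. Endler, Valuation Theory, Springer-Verlag, New York, 1972.

\bibitem{G} Y. Ginosar, Maximal crossed product orders over discrete valuation rings, Comm. Algebra 36 (2008) 53--62; arXiv:0801.3770.

\bibitem{H} D. E. Haile, Crossed-product orders over discrete valuation rings, J. Algebra 105 (1987) 116--148.

\bibitem{K1} J. S. Kauta, Integral semihereditary orders, extremality, and Henselization, J. Algebra 189 (1997) 226--252.

\bibitem{K2} J. S. Kauta, On semihereditary maximal orders, Bull. London Math. Soc. 30 (1998) 251--257.

\bibitem{K3} J. S. Kauta, Crossed product orders over valuation rings, Bull. London Math. Soc. 33 (2001) 520--526.

\bibitem{K6} J. S. Kauta, On a class of semihereditary crossed-product orders, Pacific J. Math. 259 (2012) 349--360.

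\bibitem{K5} J. S. Kauta, On a class of hereditary crossed-product orders, Proc. Amer. Math. Soc. 141 (2013) 1545--1549.

\bibitem{K} J. S. Kauta, Weak crossed-product orders over valuation rings, J. Algebra 402 (2014) 319--350; arXiv:1406.7065.

\bibitem{MMUZ} H. Marubayashi, H. Miyamoto, A. Ueda, Y. Zhao, Semi-hereditary orders in a simple Artinian ring, Comm. Algebra 22 (1994) 5209--5230.

\bibitem{M} P. J. Morandi, Maximal orders over valuation rings, J. Algebra 152 (1992) 313--341.

\bibitem{NVV} C. N\u{a}st\u{a}sescu, M. Van den Bergh, F. Van Oystaeyen, Separable functors applied to graded rings, J. Algebra 123 (1989) 397--413.

\bibitem{W} S. Williamson, Crossed products and hereditary orders, Nagoya Math. J. 23 (1963) 103--120.

\bibitem{CW} C. J. Wilson, Hereditary crossed product orders over discrete valuation rings, J. Algebra 371 (2012) 329--349.

\end{thebibliography}

\end{document}
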